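\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\psf}{\mathcal{P}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\dt}{\mathsf{det}}
\newcommand{\nb}{\mathsf{nb}}
\newcommand{\plA}{\mathtt{A}}
\newcommand{\plB}{\mathtt{B}}

\title{Basic Powers of Coalitions and their Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic power is the exact set of outcomes that a strategy leaves open. Van Benthem, Bezhanishvili and Enqvist characterized the basic powers of two players. We settle the representation problem for any finite number of players and any family of coalitions. For laminar families, five first-order conditions suffice. For totally balanced families, it suffices to impose the two-player conditions hereditarily. Both ranges are optimal: outside the first the problem is NP-hard and not first-order, and outside the second it is undecidable. The matching modal logic is decidable exactly for totally balanced families. In particular, socially friendly coalition logic is undecidable from three players on. We give it a complete axiomatization for every number of players. Finally, we show that the basic powers of two-player perfect information games admit no finite first-order or modal characterization.
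\end{abstract}

\section{Introduction}

Which families of sets of outcomes can be the powers of the participants in a game? If a power is a set into which a coalition can force the outcome, the answer is known for any number of players \cite{Pauly,GJT}. Van Benthem, Bezhanishvili and Enqvist \cite{BBE17,BBE19} introduced the finer \emph{basic powers}, which also record what a strategy leaves to the others. For two individual players they proved a representation theorem, and they axiomatized a matching decidable logic. In this paper we treat every finite set of players and every family of coalitions whose powers are prescribed. The answer depends only on how the coalitions overlap:

\begin{center}
\begin{tabular}{l|l|l}
Family of coalitions & Representability & Logic\\ \hline
laminar & five first-order conditions & decidable\\
totally balanced, not laminar & decidable, NP-hard, not first-order & decidable\\
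not totally balanced & undecidable & undecidable
\end{tabular}
\end{center}

\noindent The family of all coalitions of three or more players is in the last row. No finite list of effectively checkable conditions can therefore characterize its basic powers. We show that the five conditions, together with one proof rule, nevertheless give a complete logic. We also answer in the negative the question of \cite[Section 3.2]{BBE17} about perfect information games, if a finite list of first-order or modal conditions is sought.

The closest earlier results are recent, and they speak of \emph{actual powers}. Ciardelli \cite{Ciardelli} proves a representation theorem for any number of individual players, without coalitions. Chen, Ju and {\AA}gotnes treat all coalitions of two players \cite{CJA1}, and any number of players in frames where choices need not be independent \cite{CJA2}. With independent choices, as in ordinary games, \cite{CJA2} has a description by abstract action profiles and shows that some natural conditions on powers are insufficient. The problem for coalitions is recorded as open in both \cite{Ciardelli} and \cite{CJA2}. For ordinary games, the theorems of \cite{BBE17,Ciardelli,CJA1} belong to our first row. The logic for all coalitions is the socially friendly coalition logic of Goranko and Enqvist \cite{GE}. According to \cite{CJA2}, its completeness problem is solved for two players and open for more. Our results show that the decidability asserted in \cite{GE} fails for more than two players.

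Several of our tools have precedents. We use a group operation to share out control among players, as in \cite{Ciardelli}. The level-by-level construction in Section \ref{s:higher} is in the spirit of decidability proofs for the adjacent fragment \cite{BKP}. Undecidability in three dimensions is familiar from product logics and group agency \cite{HHK,HS}. For all coalitions of three players and possibly infinite games, the undecidability of representability can also be extracted from \cite{HHK}. Our direct proof covers finite games as well and finds the exact boundary. Our proof rule adapts the idea of rectangular density from algebraic logic \cite{Venema}.

\section{Basic powers of coalitions}

\subsection{Games and systems of powers}

Fix a finite non-empty set $N$ of players. Its subsets are \emph{coalitions}. We write $C+i$ for $C\cup\{i\}$ and $C-i$ for $C\setminus\{i\}$. Since basic powers depend only on the strategic form of a game, we work with that form.

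\begin{definition}
A \emph{game} $\game$ with outcomes in $O$ consists of a non-empty set $\Sigma_i$ of strategies for each $i\in N$ and a map $o:\Sigma_N\to O$, where $\Sigma_C=\prod_{i\in C}\Sigma_i$. It is \emph{finite} if all $\Sigma_i$ are. Members of $\Sigma_C$ are \emph{joint strategies} of $C$, and members of $\Sigma_N$ are \emph{profiles}. For $\sigma\in\Sigma_C$ put
\[
\out(\sigma)=\{o(\tau)\mid \tau\in\Sigma_N \text{ extends }\sigma\}.
\]
The set of \emph{basic powers} of $C$ is $B_C(\game)=\{\out(\sigma)\mid\sigma\in\Sigma_C\}$.
\end{definition}

\begin{definition}
A \emph{coalition structure} is a family $\CC\subseteq\psf(N)$ containing $\emptyset$ and $N$. A \emph{$\CC$-system} over $O$ is a tuple $F=(F_C)_{C\in\CC}$ with $F_C\subseteq\psf(O)$. It is \emph{finite} if $O$ is finite. It is \emph{representable} if some game $\game$ has $B_C(\game)=F_C$ for all $C\in\CC$.
\end{definition}

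Including $\emptyset$ and $N$ is harmless, since the basic powers of any one coalition determine theirs. In these terms the two-player theorem reads as follows.

\begin{theorem}[\cite{BBE17}]\label{t:two}
Two non-empty families $\XX,\YY\subseteq\psf(O)$ are the basic powers of the two players in some two-player game iff every member of $\XX$ meets every member of $\YY$ and $\bigcup\XX=\bigcup\YY$. For finite $O$ the game can be taken finite.
\end{theorem}

Every representable system satisfies the following five conditions, in which all coalitions range over $\CC$. They are those of \cite{CJA1}, except that Consistency must now mention several coalitions, because $\CC$ need not be closed under unions.

\begin{description}
\item[Non-emptiness] $F_C\neq\emptyset$ and $\emptyset\notin F_C$.
\item[Extremes] $F_\emptyset$ has exactly one member, and all members of $F_N$ are singletons.
\item[Nesting] If $C\subseteq D$ and $Y\in F_D$, then $Y\subseteq X$ for some $X\in F_C$.
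\item[Instantiatedness] If $C\subseteq D$ and $x\in X\in F_C$, then $x\in Y\subseteq X$ for some $Y\in F_D$.
\item[Consistency] If $C_1,\dots,C_m\subseteq D$ are pairwise disjoint and $X_j\in F_{C_j}$ for each $j$, then $Y\subseteq X_1\cap\dots\cap X_m$ for some $Y\in F_D$.
\end{description}

The first two are immediate. For Nesting, restrict a joint strategy of $D$ to $C$. For Instantiatedness, restrict to $D$ a profile that extends the given joint strategy and yields $x$. For Consistency, combine the given joint strategies and extend them to $D$.

\subsection{Three kinds of coalition structure}

\begin{definition}
A family of sets is \emph{laminar} if any two members are nested or disjoint. A \emph{cycle} of length $k\geq3$ in the family consists of members $C_j$ and points $v_j$, indexed modulo $k$, such that $v_j\in C_l$ iff $l\in\{j,j+1\}$. The family is \emph{totally balanced} if it has no cycle.
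\end{definition}

Totally balanced families are also called $\beta$-acyclic. Laminar families are totally balanced. So is the family of all intervals in a linear order of the players, such as the contiguous alliances on a left--right axis. The three pairs among any three players form a cycle.

In decision problems $\CC$ is fixed, and the input lists $O$ and the families $F_C$. \emph{First-order} refers to the language with a sort for outcomes, a sort for each $F_C$, and membership. The five conditions are first-order. Here is our main result.

\begin{theorem}\label{t:main}
Let $\CC$ be a coalition structure.
\begin{enumerate}
\item If $\CC$ is laminar, a $\CC$-system is representable iff it satisfies the five conditions.
\item If $\CC$ is totally balanced, a $\CC$-system is representable iff it is generated by a higher-order power (Definition \ref{d:higher}). For finite systems this is decidable, and finite games suffice.
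\item If $\CC$ is not laminar, representability of finite $\CC$-systems is NP-hard and is not defined by any first-order sentence.
\item If $\CC$ is not totally balanced, representability of finite $\CC$-systems is undecidable, and so is their representability by finite games. Some finite $\CC$-system is representable only by infinite games.
\end{enumerate}
\end{theorem}

Thus each of the two characterizations holds for exactly the structures stated. The next two sections prove the four parts in order.

\section{Representation theorems}

Both constructions start with one strategy per player and attach labels to the joint strategies of one coalition after another. Fix an abelian group $K$ at least as large as every set of labels to be used, and finite if $O$ is finite. Every non-empty set of labels is then an image of $K$. To \emph{copy} the strategies of $i$ is to replace $\Sigma_i$ by $\Sigma_i\times K$, with all existing labels ignoring the new coordinate. We call that coordinate the \emph{key}. Copying does not change which labels occur among the extensions of a joint strategy, so it preserves the invariants (\ref{e:lam}) and (\ref{e:tb}) below.

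\subsection{Laminar structures}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
Let $F$ satisfy the five conditions. The \emph{children} of $D\in\CC$ are its maximal proper subsets in $\CC$. They are pairwise disjoint by laminarity. By induction on $|D|$ we define surjections $\lambda_D:\Sigma_D\to F_D$ such that, for each child $C$ of $D$ and each $\sigma\in\Sigma_C$,
\begin{equation}\label{e:lam}
\{\lambda_D(\tau)\mid\tau\in\Sigma_D\text{ extends }\sigma\}=\{Y\in F_D\mid Y\subseteq\lambda_C(\sigma)\}.
\end{equation}
The empty joint strategy is labelled by the only member of $F_\emptyset$.

Let $D\neq\emptyset$ have children $C_1,\dots,C_m$. For $\tau\in\Sigma_D$, let $\YY(\tau)$ consist of the members of $F_D$ contained in every $\lambda_{C_j}(\tau|_{C_j})$. This set is non-empty by Consistency, so choose a surjection $f_\tau:K\to\YY(\tau)$. Copy the strategies of all players in $D$, and give $\tau$ with keys $(k_i)_{i\in D}$ the label $f_\tau(\sum_i k_i)$.

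The inclusion from left to right in (\ref{e:lam}) is clear. Conversely, take $\sigma\in\Sigma_{C_j}$ and $Y\in F_D$ with $Y\subseteq\lambda_{C_j}(\sigma)$. By Nesting and surjectivity, each other child has a joint strategy whose label contains $Y$. Combine these with $\sigma$ and with arbitrary strategies for the remaining players in $D$. Then $Y$ is among the available labels, and we obtain it by adjusting the key of one player in $D\setminus C_j$. This proves (\ref{e:lam}). Nesting and (\ref{e:lam}) show that $\lambda_D$ is surjective.

At the end, let $o(\tau)$ be the only element of $\lambda_N(\tau)$. We show $\out(\sigma)=\lambda_C(\sigma)$ for $\sigma\in\Sigma_C$ by downward induction on $|C|$. This holds for $C=N$. Any other $C$ is a child of some $D$, and then (\ref{e:lam}) and Instantiatedness give
\[
\out(\sigma)=\bigcup\{Y\in F_D\mid Y\subseteq\lambda_C(\sigma)\}=\lambda_C(\sigma).
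\]
Since $\lambda_C$ is surjective, the game represents $F$.
\end{proof}

\subsection{Higher-order powers}\label{s:higher}

When coalitions overlap, a joint strategy must also be judged by the powers it leaves to the players who might join. This suggests iterating Theorem \ref{t:two}.

\begin{definition}\label{d:higher}
We define the set $H_B$ of \emph{higher-order powers} of $B\subseteq N$ by downward induction. Put $H_N=O$. For $B\neq N$, a member of $H_B$ is a function $h$ that assigns to each $i\notin B$ a non-empty set $h(i)\subseteq H_{B+i}$, such that for all distinct $i,j\notin B$:
\begin{description}
\item[Hereditary consistency] $c(j)\cap d(i)\neq\emptyset$ for all $c\in h(i)$ and $d\in h(j)$.
\item[Hereditary instantiatedness] $\bigcup_{c\in h(i)}c(j)=\bigcup_{d\in h(j)}d(i)$.
\end{description}
For $h\in H_B$ and $E\supseteq B$, define $h[E]\subseteq H_E$ by $h[B]=\{h\}$ and $h[E+i]=\bigcup_{g\in h[E]}g(i)$ for $i\notin E$. The $\CC$-system \emph{generated} by $h\in H_\emptyset$ is given by
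\[
F_C=\{g[N]\mid g\in h[C]\}.
\]
\end{definition}

The set $h[E]$ does not depend on the order in which players are added, since hereditary instantiatedness allows us to swap two successive additions. For two players, a member of $H_\emptyset$ amounts to a pair of families as in Theorem \ref{t:two}.

Every representable system is generated by a higher-order power, whatever $\CC$ is. Given a game, put $h_\tau=o(\tau)$ for profiles $\tau$, and $h_\sigma(i)=\{h_{\sigma,\alpha}\mid\alpha\in\Sigma_i\}$ for $\sigma\in\Sigma_B$ and $i\notin B$. For $\alpha\in\Sigma_i$ and $\beta\in\Sigma_j$, the element $h_{\sigma,\alpha,\beta}$ lies in $h_{\sigma,\alpha}(j)\cap h_{\sigma,\beta}(i)$. Both unions in the second condition consist of all such elements. Hence $h_\sigma\in H_B$. Moreover $h_\sigma[E]$ consists of the $h_\tau$ with $\tau\in\Sigma_E$ extending $\sigma$. So $h_\sigma[N]=\out(\sigma)$, and the higher-order power of the empty joint strategy generates the system of the game.

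For the converse we need some combinatorics. A \emph{nest point} of a family of sets is a point such that the members containing it form a chain. We use the theorem of Brouwer and Kolen \cite{BK} (see also \cite{BB}): \emph{a totally balanced family on a finite set with at least two points has at least two nest points}. The next lemma belongs to the known theory of maximal totally balanced families (cf.\ \cite{Lehel}). We prove the form that we need.

\begin{lemma}\label{l:max}
Let $\LL$ be a maximal totally balanced coalition structure, and let $E\in\LL$ with $|E|\geq2$. There are distinct $a,b\in E$ such that $E-a$, $E-b$ and $E-a-b$ belong to $\LL$, and every proper subset of $E$ in $\LL$ omits $a$ or $b$.
\end{lemma}

\begin{proof}
For $D\in\LL$, the trace $\LL|D=\{C\cap D\mid C\in\LL\}$ is totally balanced. We first show that $D-a\in\LL$ whenever $a\in D$ is a nest point of this trace.

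Otherwise, by maximality, there is a cycle with sets $C_1=D-a$ and $C_2,\dots,C_k\in\LL$, and points $v_1,\dots,v_k$. If $a$ is none of these points, replacing $C_1$ by $D$ gives a cycle in $\LL$. So $a=v_i$ for some $2\leq i\leq k-1$. If $i\geq3$, then $D,C_2,\dots,C_i$ form a cycle in $\LL$ with $v_1,\dots,v_i$. If $i\leq k-2$, then $D,C_{i+1},\dots,C_k$ form one with $v_i,\dots,v_k$. Hence $i=2$ and $k=3$. Now $C_2\cap D$ and $C_3\cap D$ both contain $a$, and they are incomparable, as $v_1$ and $v_3$ show. This is a contradiction.

Let $a,b$ be two nest points of $\LL|E$. Then $E-a,E-b\in\LL$. Since $b$ is also a nest point of $\LL|(E-a)$, we get $E-a-b\in\LL$. Finally, let $C\in\LL$ with $a,b\in C\subseteq E$. Both $C$ and $E-b$ contain $a$, so they are comparable. As $b\in C$, this forces $C=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
Let $h\in H_\emptyset$ generate $F$, and extend $\CC$ to a maximal totally balanced structure $\LL$. By induction on $|E|$ we define $\lambda_E:\Sigma_E\to H_E$ for $E\in\LL$, starting with the label $h$ for the empty joint strategy. The invariant is that, whenever $i\in E$, $E-i\in\LL$ and $\sigma\in\Sigma_{E-i}$,
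\begin{equation}\label{e:tb}
\{\lambda_E(\sigma,\alpha)\mid\alpha\in\Sigma_i\}=\lambda_{E-i}(\sigma)(i).
\end{equation}
If $E=\{a\}$, copy the strategies of $a$ and label them by applying a surjection $K\to h(a)$ to the key.

If $|E|\geq2$, take $a,b$ from Lemma \ref{l:max} and put $B=E-a-b$. For $\sigma\in\Sigma_B$, $\alpha\in\Sigma_a$ and $\beta\in\Sigma_b$, write
\[
g=\lambda_B(\sigma),\qquad c=\lambda_{B+a}(\sigma,\alpha),\qquad d=\lambda_{B+b}(\sigma,\beta).
\]
By (\ref{e:tb}) for smaller coalitions, $c\in g(a)$ and $d\in g(b)$. So $c(b)\cap d(a)$ is non-empty, and we choose a surjection $f_{c,d}$ from $K$ onto it. Copy the strategies of $a$ and $b$, and set
\[
\lambda_E(\sigma,(\alpha,k),(\beta,l))=f_{c,d}(k+l).
\]
Fix $\sigma$ and $(\alpha,k)$. As $\beta$ varies, $d$ runs through all of $g(b)$. So the labels obtained as $(\beta,l)$ varies form the set
\[
\bigcup_{d\in g(b)}\bigl(c(b)\cap d(a)\bigr)=c(b),
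\]
where the equality is hereditary instantiatedness. This is (\ref{e:tb}) for $i=b$. The case $i=a$ is symmetric, and by Lemma \ref{l:max} there are no other cases.

Finally put $o=\lambda_N$. By Lemma \ref{l:max} and induction on $|E|$, any $C\subseteq E$ in $\LL$ are joined by a chain in $\LL$ that adds one player at a time. Applying (\ref{e:tb}) along the chain, we see that the labels of the extensions of $\sigma\in\Sigma_C$ to $E$ form the set $\lambda_C(\sigma)[E]$. In particular, the range of $\lambda_C$ is $h[C]$, and $\out(\sigma)=\lambda_C(\sigma)[N]$. So the game represents $F$.

If $O$ is finite, then the game is finite. Also $H_\emptyset$ is finite and can be computed from $O$, which gives decidability.
\end{proof}

\section{The limits of representation}

\subsection{Two crossing coalitions}

\begin{proof}[Proof of Theorem \ref{t:main}(3)]
Choose $C,D\in\CC$ and players $a\in C\setminus D$, $b\in C\cap D$ and $c\in D\setminus C$. Let $(V,\EE)$ be a finite hypergraph with $|V|\geq2$. It is NP-complete to decide whether $V$ can be split into two parts that both meet every edge \cite{GJ}. Let $O$ be the disjoint union of $\{*\}$, $\EE\times\{0,1\}$ and the set of ordered pairs of distinct vertices. Put
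\begin{align*}
X_v&=\{(e,0)\mid v\in e\}\cup\{(v,u)\mid u\neq v\}, & X_*&=O\setminus(\EE\times\{0\}),\\
Y_v&=\{(e,1)\mid v\in e\}\cup\{(u,v)\mid u\neq v\}, & Y_*&=O\setminus(\EE\times\{1\}).
\end{align*}
Let $\XX$ consist of $X_*$ and all $X_v$, and $\YY$ of $Y_*$ and all $Y_v$. The only disjoint pairs in $\XX\times\YY$ are the pairs $(X_v,Y_v)$. For $E\in\CC$, define $F_E$ according to the trace $E\cap\{a,b,c\}$. It is $\XX$ for the trace $\{a,b\}$, it is $\YY$ for $\{b,c\}$, it is the family of all singletons of $O$ for $\{a,b,c\}$, and it is $\{O\}$ otherwise. We show that $F$ is representable iff the hypergraph splits.

Given a representing game, take a joint strategy of $C$ with outcome set $X_*$, and let $\rho$ be its restriction to $C\cap D$. The extensions of $\rho$ to $C$ yield a family $\XX'\subseteq\XX$, and those to $D$ yield $\YY'\subseteq\YY$. Both families have union $\out(\rho)$. Each member of $\XX'$ meets each member of $\YY'$, since the corresponding joint strategies have a common extension. From $*\in X_*$ we get $Y_*\in\YY'$, so $\out(\rho)=O$. Thus every edge contains a vertex $u$ with $X_u\in\XX'$ and a vertex $v$ with $Y_v\in\YY'$. The latter has $X_v\notin\XX'$. So $\{u\mid X_u\in\XX'\}$ and its complement split the hypergraph.

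Conversely, let $V_0,V_1$ split it. For $\varepsilon\in\{0,1\}$, the families
\[
\{X_*\}\cup\{X_v\mid v\in V_\varepsilon\}\quad\text{and}\quad\{Y_*\}\cup\{Y_v\mid v\notin V_\varepsilon\}
\]
both have union $O$ and satisfy the conditions of Theorem \ref{t:two}. Repeating rows and columns, we may take them to be the row sets and column sets of a matrix $o_\varepsilon:K\times K\to O$, with one finite cyclic group $K$ for both values of $\varepsilon$. Let $a$ choose $\alpha\in K$, let $c$ choose $\gamma\in K$, and let $b$ choose $(\varepsilon,\alpha',\gamma')\in\{0,1\}\times K\times K$. The other players have one strategy each, and the outcome is $o_\varepsilon(\alpha+\alpha',\gamma+\gamma')$. Together $a$ and $b$ select a row of one of the matrices, and $b$ and $c$ select a column. A coalition that omits $b$, or omits both $a$ and $c$, leaves every outcome open. So this game represents $F$.

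This proves NP-hardness. When $(V,\EE)$ is a graph, $F$ is obtained from it by a first-order interpretation. Since bipartiteness of finite graphs is not first-order definable \cite{Libkin}, neither is representability.
\end{proof}

\subsection{A cycle of coalitions}

A \emph{tile set} is a finite non-empty set $T$ whose members have a left, right, top and bottom colour. In a \emph{tiling}, the touching sides of adjacent tiles have the same colour. It is undecidable whether $T$ tiles $\mathbb{Z}^2$ \cite{Berger}, and undecidable whether it does so periodically in both directions \cite{GK}. Some tile sets admit a tiling but no periodic one \cite{Berger}.

Suppose $\CC$ is not totally balanced. Fix a shortest cycle, with coalitions $C_0,\dots,C_m$ and players $v_0,\dots,v_m$, where $m\geq2$.

\begin{claim}\label{c:short}
A player who belongs to at least two of the $C_j$ belongs either to all of them or to exactly two consecutive ones.
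\end{claim}

\begin{proof}[Proof of Claim \ref{c:short}]
Suppose $w$ belongs to at least two but not to all. Going round the cycle, we find distinct $C_s,C_t$ containing $w$, with at least one coalition between them and with $w$ in none of those between. Then $C_s,\dots,C_t$ form a cycle with $v_s,\dots,v_{t-1},w$. By minimality it uses all the $C_j$, so $w$ belongs only to $C_t$ and $C_s$, which are consecutive.
\end{proof}

Given $T$, consider tuples $(c_0,\dots,c_m)$ in which $c_0$ is a tile, and each $c_j$ with $j\geq1$ consists of a colour $\ell(c_j)$ occurring in $T$ and a set of marks from $\{\mathsf{e},\mathsf{w},\mathsf{n},\mathsf{s}\}$. The tuple is \emph{east} if all of $c_1,\dots,c_{m-1}$ carry $\mathsf{e}$, and \emph{west} if they all carry $\mathsf{w}$. It is \emph{north} if all of $c_2,\dots,c_m$ carry $\mathsf{n}$, and \emph{south} if they all carry $\mathsf{s}$. Let $O$ be the set of tuples satisfying
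\begin{align*}
\text{east}&\Rightarrow\mathrm{right}(c_0)=\ell(c_m), & \text{north}&\Rightarrow\mathrm{top}(c_0)=\ell(c_1),\\
\text{west}&\Rightarrow\mathrm{left}(c_0)=\ell(c_m), & \text{south}&\Rightarrow\mathrm{bottom}(c_0)=\ell(c_1).
\end{align*}
Call a $\CC$-system $F$ over $O$ \emph{good} if:
\begin{itemize}
\item[(a)] for each $j$, the $j$-th coordinate is constant on each member of $F_{C_j}$;
\item[(b)] each member of $F_{C_0}$ contains an east outcome and a north outcome, each member of $F_{C_m}$ contains a west outcome, and each member of $F_{C_1}$ contains a south outcome.
\end{itemize}

\begin{claim}\label{c:tile1}
If $T$ tiles the plane, some good system is representable. If it does so periodically, the game can be taken finite.
\end{claim}

\begin{proof}[Proof of Claim \ref{c:tile1}]
Write the tiling as $t:A\times A\to T$, where $A$ is $\mathbb{Z}$ or, in the periodic case, a finite cyclic group. Player $v_j$ chooses $u_j\in A$, and the other players have one strategy each. The outcome has $c_0=t(u_0,u_m)$. For $j\geq1$, the coordinate $c_j$ carries each mark iff $u_{j-1}=u_j$, with two exceptions: $c_1$ carries $\mathsf{w}$ iff $u_0=u_1+1$, and $c_m$ carries $\mathsf{s}$ iff $u_m=u_{m-1}+1$. Put $\ell(c_1)=\mathrm{top}(t(u_0,u_1))$ and $\ell(c_m)=\mathrm{right}(t(u_{m-1},u_m))$, and let the other colours be constant.

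East, west, north and south imply, respectively, $u_0=u_{m-1}$, $u_0=u_{m-1}+1$, $u_m=u_1$ and $u_m=u_1+1$. Since $t$ is a tiling, the outcome lies in $O$. Each $c_j$ depends only on the choices of the two cycle players in $C_j$, which gives (a). For (b), fix $u_0,u_m$. Taking all the remaining choices equal to $u_0$ gives east, and taking them equal to $u_m$ gives north. If $u_{m-1},u_m$ are fixed, taking $u_1=\dots=u_{m-1}$ and $u_0=u_{m-1}+1$ gives west. South is symmetric.
\end{proof}

\begin{claim}\label{c:tile2}
If a game represents a good system, then $T$ tiles the plane. If the game is finite, it does so periodically.
\end{claim}

\begin{proof}[Proof of Claim \ref{c:tile2}]
By (a), the $j$-th coordinate of $o(\tau)$ depends only on $\tau|_{C_j}$. By Claim \ref{c:short}, $C_0$ is a disjoint union $P\cup Q\cup R\cup Z$ of the following kind. Among the coalitions of the cycle, the players in $P$ belong just to $C_0$ and $C_1$, those in $Q$ just to $C_0$ and $C_m$, those in $R$ just to $C_0$, and those in $Z$ to all. Fix $r\in\Sigma_R$ and $z\in\Sigma_Z$. For $x\in\Sigma_P$ and $y\in\Sigma_Q$, let $t(x,y)$ be the tile determined by $(x,y,r,z)\in\Sigma_{C_0}$.

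Given $x$, use (b) to choose a profile $\tau$ that extends $(x,r,z)$ and has an east outcome. Use (b) again to choose $\tau'$ that agrees with $\tau$ on $C_m$ and has a west outcome. Then $\tau'$ extends $z$. Put $x'=\tau'|_P$.

Now take any $y\in\Sigma_Q$, and overwrite the $Q\cup R$ part of both $\tau$ and $\tau'$ by $(y,r)$. The set $Q\cup R$ is disjoint from $C_1,\dots,C_{m-1}$, so the outcomes remain east and west. The two profiles still agree on $C_m$, so their outcomes have the same last coordinate. Therefore
\[
\mathrm{right}(t(x,y))=\mathrm{left}(t(x',y))\quad\text{for all }y.
\]
The same argument with north, south and $C_1$, overwriting $P\cup R$, gives for every $y$ a $y'$ with $\mathrm{top}(t(x,y))=\mathrm{bottom}(t(x,y'))$ for all $x$.

Iterating $x\mapsto x'$ and $y\mapsto y'$ tiles the first quadrant, so by compactness $T$ tiles the plane. In a finite game both maps have a periodic orbit, and these orbits give a periodic tiling.
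\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(4)]
The finite list of good systems can be computed from $T$. By Claims \ref{c:tile1} and \ref{c:tile2}, an algorithm for representability would decide the tiling problem, and one for representability by finite games would decide the periodic tiling problem. A tile set with only non-periodic tilings gives the last assertion.
\end{proof}

\section{The logic of coalitional basic powers}

The language of IGL$(\CC)$ is that of the instantial game logic IGL of \cite{BBE17}, with a modality for each coalition $C\in\CC$:
\[
\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid[C](\Psi;\varphi).
\]
Here $p$ ranges over countably infinitely many variables and $\Psi$ over finite sets of formulas. A \emph{model} has a set $W$ of states, a valuation, and for each $w\in W$ a game $\game_w$ with outcomes in $W$. The formula $[C](\Psi;\varphi)$ holds at $w$ iff some $X\in B_C(\game_w)$ satisfies $\varphi$ throughout and contains, for each $\psi\in\Psi$, a state satisfying $\psi$. For $\CC=\psf(N)$ this is the logic of \cite{GE}. We use the abbreviations
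\[
[C]\varphi=[C](\emptyset;\varphi),\qquad\Box\varphi=[\emptyset]\varphi,\qquad\Diamond\varphi=\neg\Box\neg\varphi,\qquad\dt_C\varphi=\neg[C](\varphi,\neg\varphi;\top).
\]
The last says that every joint strategy of $C$ determines the truth value of $\varphi$.

Let $F$ be a $\CC$-system over a finite set $\Theta$ of formulas. Define
\[
\delta(F)=\bigwedge_{C\in\CC}\Bigl(\bigwedge_{X\in F_C}[C](X;\textstyle\bigvee X)\ \wedge\displaystyle\bigwedge_{X\in\psf(\Theta)\setminus F_C}\neg[C](X;\textstyle\bigvee X)\Bigr).
\]
Suppose the members of $\Theta$ are exclusive and exhaustive. Then $\delta(F)$ holds at $w$ iff $\game_w$ represents $F$ once each outcome is replaced by the member of $\Theta$ true there. For an arbitrary finite system, we define $\delta(F)$ by identifying the outcomes with exclusive, exhaustive and satisfiable propositional formulas. Then $\delta(F)$ is satisfiable iff $F$ is representable. For the direction from right to left, let the outcomes be the states and play the same game at each of them.

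\begin{theorem}\label{t:dec}
IGL$(\CC)$ is decidable iff $\CC$ is totally balanced. In that case every satisfiable formula has a finite model with finite games. Otherwise, satisfiability is undecidable already at modal depth one, and the formulas valid in all models with finite games are not recursively enumerable.
\end{theorem}

\begin{proof}
Let $\CC$ be totally balanced, and fix a finite set $Q$ of variables. Put $T_0=\psf(Q)$. Let $T_{k+1}$ consist of the pairs $(P,F)$ with $P\subseteq Q$ and $F$ a representable $\CC$-system over $T_k$. The $0$-type of a state is its valuation on $Q$. Its $(k+1)$-type is the pair of that valuation and the system of its game, with outcomes replaced by their $k$-types. The $k$-type lies in $T_k$ and determines the truth of all $Q$-formulas of depth at most $k$.

Form a model on the disjoint union of $T_0,\dots,T_k$, with the evident valuation. At $(P,F)$ play a finite game representing $F$, and at the states in $T_0$ play any finite game. Each $t\in T_j$ then has $j$-type $t$. So this model satisfies, at some state, every satisfiable $Q$-formula of depth at most $k$. It can be computed by Theorem \ref{t:main}(2).

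If $\CC$ is not totally balanced, apply Theorem \ref{t:main}(4) to the formulas $\delta(F)$. Representability by finite games is recursively enumerable and undecidable, so its complement is not recursively enumerable. That complement consists of the $F$ for which $\neg\delta(F)$ is valid in all models with finite games.
\end{proof}

\section{Axiomatizing the logic}

We start from propositional logic, modus ponens, replacement of provable equivalents, and the following axioms of instantial neighborhood logic for each $[C]$:
\begin{gather*}
[C](\psi_1,\dots,\psi_n;\varphi)\to[C](\psi_1\vee\alpha_1,\dots,\psi_n\vee\alpha_n;\varphi\vee\beta),\\
[C](\Psi\cup\Psi';\varphi)\to[C](\Psi;\varphi),\qquad\neg[C](\bot;\varphi),\\
[C](\psi_1,\dots,\psi_n;\varphi)\to[C](\psi_1\wedge\varphi,\dots,\psi_n\wedge\varphi;\varphi),\\
[C](\Psi;\varphi)\to[C](\Psi\cup\{\gamma\};\varphi)\vee[C](\Psi;\varphi\wedge\neg\gamma).
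\end{gather*}
These prove every substitution instance of a formula in one modality that is valid in all neighborhood models \cite{INL}. We call this \emph{instantial reasoning}. The calculus $\mathbf{L}(\CC)$ adds axioms for the five conditions, in the style of \cite{BBE17,GE}.

\subsubsection*{Axioms for coalitions}
\begin{description}
\item[Non-Em] $[C]\top\wedge\neg[C]\bot$
\item[Ext] $[\emptyset](\Psi;\varphi)\wedge[\emptyset](\Psi';\varphi')\to[\emptyset](\Psi\cup\Psi';\varphi\wedge\varphi')$, and $\dt_N\varphi$
\item[Nest] $[D](\Psi;\top)\to[C](\Psi;\top)$ for $C\subseteq D$
\item[Inst] $[C](\psi;\varphi)\to[D](\psi;\varphi)$ for $C\subseteq D$
\item[Cons] $\bigwedge_j[C_j]\varphi_j\to[D]\bigwedge_j\varphi_j$ for pairwise disjoint $C_1,\dots,C_m\subseteq D$
\end{description}

\subsubsection*{The naming rule}
For distinct variables $p_i$ $(i\in C)$, put $p=\bigwedge_{i\in C}p_i$ and
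\[
\nu=\bigwedge_{i\in C}\dt_{\{i\}}p_i\ \wedge\ \Diamond p\ \wedge\ \Box(p\to\varphi)\ \wedge\bigwedge_{\psi\in\Psi}\neg[C](p\wedge\neg\psi).
\]
The calculus $\mathbf{L}^+$ is $\mathbf{L}(\psf(N))$ together with the following rule.
\begin{description}
\item[Name] From $\nu\to\chi$ infer $[C](\Psi;\varphi)\to\chi$, provided that no $p_i$ occurs in $\Psi$, $\varphi$ or $\chi$.
\end{description}
The rule lets us give names to the components of a joint strategy that is known to exist.

\begin{theorem}\label{t:comp}
$\mathbf{L}^+$ is sound and complete for IGL$(\psf(N))$, for every finite $N$. The calculus $\mathbf{L}(\CC)$ is sound for IGL$(\CC)$, and it is complete iff $\CC$ is laminar.
\end{theorem}

In particular, for any $\CC$, a finite $\CC$-system $F$ is representable iff $\mathbf{L}^+\nvdash\neg\delta(F)$.

The axioms are sound because the five conditions hold in every game. For Name, suppose that $[C](\Psi;\varphi)\wedge\neg\chi$ holds at $w$, with witness $\sigma\in\Sigma_C$. For each profile $\tau$ of $\game_w$, add a state $s_\tau$ with the same valuation and game as $o(\tau)$. Add a copy $w'$ of $w$ whose game sends $\tau$ to $s_\tau$. Now make $p_i$ true at $s_\tau$ iff $\tau_i=\sigma_i$. Formulas without the $p_i$ have the same truth values at the copies as at the originals. The only joint strategy of $C$ that forces $p$ at $w'$ is $\sigma$, and $\nu\wedge\neg\chi$ holds at $w'$. So the rule preserves validity.

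For completeness, call a finite set $\Theta$ of formulas a \emph{partition} if its members are provably exclusive and exhaustive. If $\varphi$ and all $\psi\in\Psi$ are provably equivalent to the disjunctions of subsets $S_\varphi,S_\psi$ of $\Theta$, instantial reasoning gives the normal form of \cite{INL,BBE17}:
\begin{equation}\label{e:nf}
[C](\Psi;\varphi)\leftrightarrow\bigvee\bigl\{[C](X;\textstyle\bigvee X)\bigm| X\subseteq S_\varphi,\ X\cap S_\psi\neq\emptyset\text{ for all }\psi\in\Psi\bigr\}.
\end{equation}

\begin{lemma}\label{l:one}
Work in $\mathbf{L}^+$, or in $\mathbf{L}(\CC)$ with $\CC$ laminar. If $F$ is a system over a partition $\Theta$ and $\delta(F)$ is consistent, then $F$ is representable.
\end{lemma}

\begin{proof}
Consider the instances of the coalition axioms whose arguments are disjunctions of members of $\Theta$. By (\ref{e:nf}) and the consistency of $\delta(F)$, they are true when $[C]$ is evaluated in $F_C$. These instances state the five conditions. For example, Nest with $\Psi=Y$ gives Nesting, Inst with $\psi=x$ and $\varphi=\bigvee X$ gives Instantiatedness, and the first part of Ext gives, for $X,X'\in F_\emptyset$, a set between $X\cup X'$ and $X\cap X'$. The laminar case now follows from Theorem \ref{t:main}(1).

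Now work in $\mathbf{L}^+$. By Non-Em and Ext, $\Box$ is a normal modality and $\Diamond\varphi\leftrightarrow[\emptyset](\varphi;\top)$ is provable. With Nest, Inst and Non-Em we get
\begin{equation}\label{e:dia}
\Diamond\varphi\leftrightarrow[C](\varphi;\top)\qquad\text{and}\qquad[C]\varphi\to\Diamond\varphi.
\end{equation}
Extend $\delta(F)$ to a maximal consistent set $\Gamma$, deciding one formula at a time. Whenever a formula $[C](\Psi;\varphi)$ is added, add also a corresponding formula $\nu$ with fresh variables. This preserves consistency, by Name with $\chi$ the negation of the conjunction of the formulas added so far.

An \emph{$i$-choice} is a formula $\alpha_i$ with $\dt_{\{i\}}\alpha_i\wedge\Diamond\alpha_i\in\Gamma$. For instance, $\top$ is one. A \emph{$C$-box} is a tuple of $i$-choices for $i\in C$, which we also read as their conjunction. To \emph{refine} a box is to replace its choices by provably stronger choices. By (\ref{e:dia}) and instantial reasoning, each $i$-choice has $[\{i\}]\alpha_i\in\Gamma$. By Cons (or Non-Em, if $C=\emptyset$), every $C$-box $\alpha$ therefore has $[C]\alpha\in\Gamma$, and so $\Diamond\alpha\in\Gamma$.

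\begin{claim}\label{c:refine}
If $\alpha$ is a $C$-box and $[C](\Psi;\alpha\wedge\varphi)\in\Gamma$, then $\alpha$ has a refinement $\alpha'$ such that $\Box(\alpha'\to\varphi)\in\Gamma$ and $\neg[C](\alpha'\wedge\neg\psi)\in\Gamma$ for all $\psi\in\Psi$.
\end{claim}

To see this, take the variables $p_i$ introduced for this formula and put $\alpha_i'=\alpha_i\wedge p_i$. From $\Diamond p$ and $\Box(p\to\alpha\wedge\varphi)$ we get $\Diamond\alpha'_i\in\Gamma$. Instantial reasoning shows that a conjunction of formulas determined by $i$ is determined by $i$. So $\alpha'$ is a box. The required formulas follow from $\nu$ by monotonicity. This proves the claim.

Say that a $C$-box $\alpha$ \emph{has power} $X\subseteq\Theta$ if $\Gamma$ contains $\Box(\alpha\to\bigvee X)$ and contains $\neg[C](\alpha\wedge\neg\theta)$ for all $\theta\in X$. This property survives refinement. Claim \ref{c:refine} gives three facts.
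\begin{itemize}
\item[(i)] \emph{For each $X\in F_C$, some $C$-box has power $X$.} Apply the claim to $[C](X;\bigvee X)$ and the box whose choices are all $\top$.
\item[(ii)] \emph{Every $C$-box $\alpha$ has a refinement with a power in $F_C$.} From $[C]\alpha$, instantial reasoning gives $[C](X;\alpha\wedge\bigvee X)\in\Gamma$ for some $X\subseteq\Theta$. Then $X\in F_C$, because $\delta(F)\in\Gamma$. Apply the claim.
\item[(iii)] \emph{Let the $C$-box $\alpha$ have power $X$, let $\theta\in X$, and pad $\alpha$ with $\top$ to an $N$-box. This box has a refinement $\beta$ with $\Box(\beta\to\theta)\in\Gamma$.} From $[C]\alpha$ and $\neg[C](\alpha\wedge\neg\theta)$ we get $[C](\theta;\alpha)\in\Gamma$. Inst gives $[N](\theta;\alpha)$, and $\dt_N\theta$ then gives $[N](\alpha\wedge\theta)$. Apply the claim.
\end{itemize}

We now build a game in stages. At each stage, player $i$ has finitely many strategies. Each carries an $i$-choice, which may be strengthened later. So each joint strategy carries a box. Suppose the box of $\sigma\in\Sigma_C$ has power $X$. To \emph{settle $\sigma$ at $X$} is to apply (iii) once for each $\theta\in X$. Each time, we update the choices carried by $\sigma$ and give every player outside $C$ a new strategy carrying that player's component of $\beta$.

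First, for each $C$ and each $X\in F_C$, introduce new strategies for the members of $C$ carrying a box from (i), and settle this joint strategy at $X$. Since $F_N\neq\emptyset$, every player now has a strategy. Then perform $\omega$ rounds. In each round, go through all joint strategies of all coalitions that exist at its start. Refine the box of each by (ii), and settle it at the power obtained.

In the limit, every profile $\tau$ has been settled at a member of $F_N$, which is a singleton. Let $o(\tau)$ be the element of the first such singleton. Suppose that at some stage the box $\beta$ of $\tau$ has $\Box(\beta\to\bigvee X)\in\Gamma$. Then a later box $\beta'$ of $\tau$ has both $\Diamond\beta'$ and $\Box(\beta'\to o(\tau)\wedge\bigvee X)$ in $\Gamma$. As $\Theta$ is a partition, $o(\tau)\in X$.

It follows that if $\sigma$ is settled at $X$, then every extension of $\sigma$ has its outcome in $X$, and the extension created for $\theta\in X$ has outcome $\theta$. Hence $\out(\sigma)=X$. Every joint strategy of $C$ is settled at a member of $F_C$, and every member of $F_C$ is used. So the game represents $F$.
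\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comp}]
Soundness was shown above. Work in a calculus covered by Lemma \ref{l:one}, and fix a finite set $Q$ of variables. Up to provable equivalence, the $Q$-formulas of depth at most $k$ form a finite Boolean algebra. Representatives of its atoms form a partition $\Theta_k$. Each $\theta\in\Theta_{k+1}$ proves $\delta(F^\theta)$ for a unique system $F^\theta$ over $\Theta_k$, and $F^\theta$ is representable by the lemma.

Take as states all pairs $(\theta,k)$ with $\theta\in\Theta_k$, and make $q\in Q$ true at $(\theta,k)$ iff $\theta\vdash q$. At $(\theta,k+1)$ play a game representing $F^\theta$, with outcomes in $\Theta_k\times\{k\}$. At level $0$ play any game. A $Q$-formula $\varphi$ of depth at most $k$ holds at $(\theta,k)$ iff $\theta\vdash\varphi$. This follows by induction on $\varphi$, with (\ref{e:nf}) for the modal step. Every consistent $Q$-formula of depth at most $k$ follows from some atom, so it is satisfiable.

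Finally, let $\CC$ be non-laminar. By Theorem \ref{t:main}(3), some finite system $F$ satisfies the five conditions without being representable. The neighborhood frame on its outcomes that has the neighborhoods $F_C$ at every point validates $\mathbf{L}(\CC)$, and it satisfies $\delta(F)$ under a suitable valuation. So $\neg\delta(F)$ is valid but not provable in $\mathbf{L}(\CC)$.
\end{proof}

\section{Perfect information}

We return to two players $\plA,\plB$. A \emph{perfect information game} is a finite tree whose inner nodes are assigned to the players and whose leaves carry outcomes. A strategy selects a child at each node of its player. Call $(F_\plA,F_\plB)$ \emph{sequential} if it is the pair of basic powers of such a game.

For finite $O$ this property is decidable. The sequential pairs are generated from the pairs $(\{\{x\}\},\{\{x\}\})$ by the operation for a choice of $\plA$,
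\[
(F_\plA,F_\plB)+(F'_\plA,F'_\plB)=\bigl(F_\plA\cup F'_\plA,\ \{Y\cup Y'\mid Y\in F_\plB,\ Y'\in F_\plB'\}\bigr),
\]
and its dual for $\plB$. For standard powers, the one extra axiom of determinacy, $[\plA]p\vee[\plB]\neg p$, captures perfect information (see \cite{BBE17}). Nothing similar works for basic powers.

\begin{theorem}\label{t:pi}
Sequentiality of finite pairs is NP-hard and is not defined by any first-order sentence. Moreover, consider the IGL-formulas valid in all models whose games have perfect information. They cannot be axiomatized over IGL by the substitution instances of finitely many formulas, or of any set of formulas with a bounded number of variables.
\end{theorem}

Let $(V,\EE)$ be a non-empty finite graph of maximum degree at most $4$, and let $k\in\{2,3\}$. Write $\nb(v)$ for the set of neighbours of $v$. Put $O=V\cup\EE\cup\{z\}$ with a new element $z$, and
\begin{gather*}
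X_v=O\setminus\bigl(\nb(v)\cup\{e\in\EE\mid v\in e\}\bigr),\qquad\mathcal{U}=\{O\setminus P\mid P\subseteq\nb(v)\text{ for some }v\},\\
F_\plA=\{\{z\}\}\cup\{X_v\mid v\in V\}\cup\mathcal{U},\qquad F_\plB=\{Y\subseteq O\mid z\in Y,\ |Y|\leq k+1\}.
\end{gather*}
This pair has polynomial size and satisfies the conditions of Theorem \ref{t:two}.

\begin{claim}\label{c:pi1}
If the graph is $k$-colourable, then $(F_\plA,F_\plB)$ is sequential.
\end{claim}

\begin{proof}[Proof of Claim \ref{c:pi1}]
For any map $f:V\to\{1,\dots,k\}$, define a game $\game_f$ as follows. First $\plA$ picks a colour $i$. Then $\plB$ picks a set $X$ from
\[
\XX_i=\{\{z\}\}\cup\{X_v\mid f(v)=i\}\cup\mathcal{U}.
\]
Then $\plA$ either stops with outcome $z$, or lets $\plB$ pick the outcome from $X$.

A strategy of $\plB$ leaves open $z$ and one point for each colour. These points are arbitrary, since $O\in\mathcal{U}$. So the basic powers of $\plB$ are $F_\plB$. All the sets $X$ contain $z$, so the basic powers of $\plA$ are the unions of non-empty subfamilies of a single $\XX_i$. The family $\mathcal{U}$ is closed under supersets in $O$. For distinct non-adjacent $u,v$, it contains $X_u\cup X_v=O\setminus(\nb(u)\cap\nb(v))$. So if $f$ is a proper colouring, the basic powers of $\plA$ are exactly $F_\plA$.
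\end{proof}

\begin{claim}\label{c:pi2}
If $(F_\plA,F_\plB)$ is sequential, then the graph is $k$-colourable.
\end{claim}

\begin{proof}[Proof of Claim \ref{c:pi2}]
Take a perfect information game with these powers. For each $v$, fix a strategy $\sigma_v$ of $\plA$ with outcome set $X_v$, and a leaf $\ell_v$ with outcome $v$ that $\sigma_v$ allows.

If $e=\{u,v\}$ is an edge, the paths to $\ell_u$ and $\ell_v$ part at a node of $\plA$. For suppose they part at a node of $\plB$. Let $\plA$ follow $\sigma_v$ in the subtree of the child leading to $\ell_v$, and follow $\sigma_u$ elsewhere. Every resulting play is allowed by $\sigma_u$ or by $\sigma_v$, and both leaves can be reached. So the outcome set contains $u$ and $v$ and omits $e$. But the only members of $F_\plA$ that omit $e$ are $\{z\}$, $X_u$ and $X_v$, and none of them contains both $u$ and $v$.

We finish with the standard colouring argument for cographs. Give each leaf $\ell_v$ rank $1$ and all other leaves rank $0$. The rank of a node of $\plA$ is the sum of the ranks of its children, and the rank of a node of $\plB$ is their maximum. By induction, a node of rank $r$ has two properties. The vertices $v$ with $\ell_v$ in its subtree can be properly coloured with $r$ colours, and $\plB$ has a strategy in the subtree that allows $r$ of these leaves. At a node of $\plA$, use disjoint sets of colours for the children and combine the strategies of $\plB$. At a node of $\plB$, no edge joins vertices under different children, so the colours can be reused, and $\plB$ moves to a child of largest rank.

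The leaves $\ell_v$ have distinct outcomes other than $z$. By the definition of $F_\plB$, the root therefore has rank at most $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pi}]
For graphs of maximum degree $4$, $3$-colourability is NP-complete \cite{GJ}. With the two claims, this gives NP-hardness. For $k=2$ and cycle graphs, the pair is obtained from the graph by a first-order interpretation. No first-order sentence separates the even cycles from the odd ones \cite{Libkin}, so sequentiality is not first-order.

Suppose there is an axiomatization whose extra axioms have at most $r$ variables each. Take $k=2$ and a cycle of odd length $n>\max(2^r,3)$. Consider the neighborhood frame on $O$ that has the neighborhoods $(F_\plA,F_\plB)$ at every point. It validates IGL.

Take any valuation of $r$ variables. Two edges receive the same truth values. Let $e=\{u,v\}$ be one of them, and let $f$ be a $2$-colouring in which $e$ is the only monochromatic edge. Since $X_u\cup X_v=O\setminus\{e\}$, the computation in Claim \ref{c:pi1} shows that $\game_f$ has the powers $(F_\plA\cup\{O\setminus\{e\}\},F_\plB)$. The extra power realizes the same truth assignments as $O\in F_\plA$. In a frame with constant neighborhoods, each modal formula has the same value at all points, so the truth of any formula at a point depends only on that point's assignment. By induction on formulas, adding the extra power therefore changes no truth value of a formula in these variables.

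Our frame thus validates all the extra axioms. It validates all theorems too, since substitution, modus ponens and replacement preserve validity on a frame. But it satisfies the formula $\delta$ describing $(F_\plA,F_\plB)$, written with the modalities of $\plA$ and $\plB$ only. By Claim \ref{c:pi2}, $\neg\delta$ is valid in all models with perfect information. This is a contradiction.
\end{proof}

\section{Further directions}

\subsection{Complexity}
We have not determined the exact complexity of the decidable non-laminar cases. The number of higher-order powers is bounded by a tower of exponentials whose height grows with the number of players, while our lower bound is NP-hardness. Interval structures are a natural place to look for stronger lower bounds. The exact complexity of sequentiality also remains open.

\subsection{Relational strategies}
For its game algebra, \cite{BBE17} also considers relational strategies, whose basic powers are closed under unions. Our proof of Theorem \ref{t:pi} depends on the bounded size of the powers of $\plB$, so it does not apply to them. It remains to be seen whether relational basic powers of perfect information games have a finite characterization.

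\end{document}
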